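\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the almost complex Bloch theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $C$ be a union of four $J$-lines in general position in an almost complex projective plane. B.~Saleur proved that a non-normal sequence of $J$-discs omitting $C$ converges to the union of the three diagonals of $C$. We deduce this from Harnack's inequality and the three circles theorem, applied to the projections from the double points of $C$. The proof uses no currents, no Nevanlinna or Ahlfors theory, and no intersection theory on a blow-up.
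\end{abstract}

\section{Introduction}

Let $(X,J)$ be a smooth almost complex manifold. A map $f$ from a plane domain to $X$ is \emph{$J$-holomorphic} if $df\circ\ii=J\circ df$. We call it a \emph{$J$-disc} if the domain is the unit disc $\D$, and an \emph{entire curve} if the domain is $\C$ and $f$ is not constant. When $J$-discs converge locally uniformly, so do their derivatives, and the limit is a $J$-disc. As in \cite{Sal}, a sequence of $J$-discs is \emph{non-normal} if none of its subsequences converges locally uniformly. Such sequences produce entire curves.

\begin{theorem}[Brody's lemma \cite{Bro,KO}, {\cite[\S1.b]{Duv}}]\label{brody}
Let $(f_n)$ be a non-normal sequence of $J$-discs in a compact almost complex manifold. Along a subsequence, there are affine maps $\rho_n(\zeta)=b_n+t_n\zeta$, with $b_n\to b\in\D$ and $t_n\to0$, such that $f_n\circ\rho_n$ converges locally uniformly on $\C$ to an entire curve.
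\end{theorem}

In the complex projective plane, no entire curve omits five lines in general position (Green), and one that omits four lies in a diagonal of the quadrilateral they form (Borel). Bloch \cite{Blo} and Cartan \cite{Car} obtained the counterpart of the second statement for sequences of discs. It is not a formal consequence of Brody's lemma, which only sees the discs near one point and at one scale. Cartan's method, which also underlies the recent work \cite{EXZ}, rests on Wronskians and logarithmic derivatives. Cowen \cite{Cow} gave an approach by negative curvature.

Now let $J$ be a smooth almost complex structure on $\PP^2=\PP^2(\C)$ tamed by the Fubini--Study form. A \emph{$J$-line} is an embedded $J$-holomorphic sphere of degree one. By Gromov \cite{Gro} (see also \cite{Sik}), any two points lie on exactly one $J$-line, and any two $J$-lines have exactly one common point. Duval \cite{Duv} extended the five lines theorem to this setting, and Saleur \cite{Sal} extended the theorem of Bloch. For later work on entire curves in $(\PP^2,J)$, see \cite{HC} and its references.

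Fix four $J$-lines $L_1,\dots,L_4$, no three of them concurrent, and let $C$ be their union. Put $S_{ij}=L_i\cap L_j$. For $\{i,j,k,l\}=\{1,2,3,4\}$, the \emph{diagonal} $\Delta_{ij}=\Delta_{kl}$ is the $J$-line through $S_{ij}$ and $S_{kl}$. Let $\Delta$ be the union of the three diagonals. We write $d$ for the Fubini--Study distance, scaled so that $\PP^2$ has diameter $1$, and $D_r=\{|z|<r\}$. Here is Saleur's theorem, in the form that we prove.

\begin{theorem}\label{main}
Let $f_n:\D\to\PP^2\setminus C$ be a non-normal sequence of $J$-discs. Then $d(f_n,\Delta)\to0$ locally uniformly on $\D$. More precisely, every subsequence has a further subsequence for which there is a diagonal $\Delta'$ such that $f_n(\overline D_r)\to\Delta'$ in the Hausdorff distance, for all $r<1$ close enough to $1$.
\end{theorem}

\begin{corollary}
The complement of $C$ is hyperbolically embedded modulo $\Delta$: for each compact $E\subset\PP^2\setminus\Delta$, the norm $\|df(0)\|$ is bounded over all $J$-discs $f$ omitting $C$ with $f(0)\in E$. Every entire curve omitting $C$ lies in a diagonal.
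\end{corollary}

Indeed, a sequence with $\|df_n(0)\|\to\infty$ is non-normal, so $f_n(0)$ eventually leaves $E$. For an entire curve $f$, apply the theorem to $f_n(z)=f(z_0+nz)$, where $df(z_0)\ne0$.

\begin{remark}
The convergence of ``$f_n(\D)$'' to $\Delta$ in \cite{Sal} has to be read on compact subsets of $\D$, as above, even for the standard structure. In the plane $\{\sum X_i=0\}\subset\PP^3$, with $L_i=\{X_i=0\}$, take
\[
f_n=[1:q_n-1:p_n:-p_n-q_n],\qquad p_n=e^{\ii n(z-1)},\quad q_n=\tfrac12e^{-2n\sqrt{1-z}}.
\]
Since $|q_n|\le\frac12\min(1,|p_n|)$, these discs omit $C$. They form a non-normal sequence, and yet $f_n(z)\to[2:-1:2:-3]\notin\Delta$ as $z\to1$.
\end{remark}

Saleur's proof is the only earlier one that I know for general $J$. It builds closed positive currents from the discs, uses Ahlfors' theory of covering surfaces to show that they are carried by $\Delta$, and concludes with a homological argument of McQuillan on the blow-up at the six double points.

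Our proof has three steps. We recentre the discs where a weighted proximity to $C$ is largest (Section 3). Harnack's inequality then forces them to be exponentially close to a double point $S_{kl}$ on a subdisc of fixed size (Section 4). On that subdisc, their projection from the opposite point $S_{ij}$ is exponentially close to the value that corresponds to the diagonal. The three circles theorem carries this estimate to the rest of the disc (Section 5).

Several ideas are borrowed. Studying $J$-discs through their quasiregular projections from the double points is due to Duval \cite{Duv}, and is also central in \cite{Sal}. Dividing logarithms of moduli by a large constant and applying the uniqueness theorem to the harmonic limits is the method of Eremenko and Sodin; see \cite{Ere1} and the survey \cite{Ere2}, which also points out that a quantitative uniqueness theorem gives statements about discs. The combination of a weighted maximum with Harnack's inequality is modelled on Lewis's proof of Picard's theorem \cite{Lew}. The extraction of high roots comes from Ros \cite{Ros} and Berteloot--Duval \cite{BD}. What is added here is the way these tools are combined to treat four lines. No result of \cite{Sal} is used.

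\section{Preliminaries}

\subsection{Geometry of the almost complex projective plane}

We use two standard facts.

\medskip\noindent\textbf{Positivity of intersections} (\cite{Gro}, \cite[\S1.a]{Duv}). A locally uniform limit of $J$-discs omitting a $J$-line $L$ either omits $L$ or lies in $L$.

\medskip\noindent\textbf{Pencils} (\cite{Gro,Sik}, \cite[\S1.c]{Duv}). The $J$-lines through a point $P$, with $P$ removed, are the fibres of a smooth submersion $\pi_P:\PP^2\setminus\{P\}\to\PP^1$. There is a $C^1$ chart centred at $P$, with values in $\C^2$ and complex linear differential at $P$, in which $\pi_P$ is the map $(x_1,x_2)\mapsto[x_1:x_2]$.

\medskip
We are free to compose $\pi_P$ with a M\"obius transformation. Let $\pi_{ij}$ be the projection from $S_{ij}$, normalised to send $L_i$, $L_j$, $\Delta_{ij}$ to $\infty$, $0$, $1$ respectively. It maps $\PP^2\setminus C$ into $\C^*$. Put
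\[
u_i=-\log d(\cdot,L_i)\ge0,\qquad u=\max_i u_i=-\log d(\cdot,C).
\]

\begin{lemma}\label{geom}
There is a constant $c$ such that, on $\PP^2\setminus C$ and for $\{i,j,k,l\}=\{1,2,3,4\}$,
\begin{gather}
\min(u_1,\dots,u_4)\le c,\qquad \bigl|\log|\pi_{ij}|-(u_i-u_j)\bigr|\le c,\label{g1}\\
|\pi_{ij}-1|\le c\,e^{-\min(u_k,u_l)}\quad\text{wherever }\min(u_k,u_l)\ge c,\label{g2}\\
d(\cdot,\Delta_{ij})\le c\,|\pi_{ij}-1|.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality holds because the four lines have no common point. Let $\sigma$ be the chordal distance on $\PP^1$. For a fixed $J$-line $L$ through $P$ we have, up to bounded factors,
\[
d(x,L)\asymp d(x,P)\,\sigma\bigl(\pi_P(x),\pi_P(L)\bigr),\qquad x\ne P.
\]
Near $P$, this is the formula for the distance to a complex line of $\C^2$, read in the above chart, which is bi-Lipschitz. Away from $P$, it follows by compactness from the fact that $\pi_P$ is a submersion.

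Take $P=S_{ij}$. The choice $L=\Delta_{ij}$ gives \eqref{g3}. The choices $L=L_j$ and $L=L_i$ give $|\pi_{ij}(x)|\asymp d(x,L_j)/d(x,L_i)$, which completes \eqref{g1}. Now take $P=S_{kl}$, with $L=L_k$ and $L=L_l$. We get
\[
d(x,S_{kl})\asymp\max\bigl(d(x,L_k),d(x,L_l)\bigr)=e^{-\min(u_k,u_l)(x)}.
\]
As $\pi_{ij}$ is smooth near $S_{kl}$ and equals $1$ there, \eqref{g2} follows.
\end{proof}

\subsection{Central projections and quasiregular maps}

A smooth function $g$ is \emph{$K$-quasiregular} if $|\bar\partial g|\le\frac{K-1}{K+1}|\partial g|$, where $K\ge1$.

\begin{lemma}[Duval {\cite[\S1.d]{Duv}}]\label{qr}
There is $K\ge1$ such that $\pi_{ij}\circ f$ is $K$-quasiregular for all $i\ne j$ and every $J$-holomorphic map $f$ omitting $C$.
\end{lemma}

\begin{proof}
We recall the reason. Let $P=S_{ij}$ and $\pi=\pi_{ij}$. The kernel of $d\pi_x$ is $J$-invariant, so $d\pi_x\circ J=I_x\circ d\pi_x$ for a complex structure $I_x$ on $T_{\pi(x)}\PP^1$, depending continuously on $x\ne P$. In the chart at $P$, the map $d\pi_x$ vanishes on $\C x$ and is a complex linear similarity on $x^\perp$. Hence $\|I_x-\ii\|\le\|J(x)-\ii\|$, which tends to $0$ as $x\to P$. By connectedness every $I_x$ defines the usual orientation, and by compactness the $I_x$ have bounded eccentricity. Finally, $g=\pi\circ f$ satisfies $dg\circ\ii=I_{f}\circ dg$.
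\end{proof}

This $K$ is fixed from now on. We need the following classical results, all in \cite{LV}. A $K$-quasiregular function on $\D$ can be written $H\circ\phi$, where $H$ is holomorphic on $\D$ and $\phi$ belongs to the set $\mathcal Q$ of $K$-quasiconformal homeomorphisms of $\D$ onto itself that fix $0$. The same factorisation holds on $\C$, with $\phi$ a homeomorphism of $\C$, so Liouville's theorem applies to quasiregular functions. The set $\mathcal Q$ is compact for locally uniform convergence. Mori's theorem, applied to $\phi^{-1}$, says that $|\phi(z)-\phi(z')|\ge(|z-z'|/16)^K$ for $\phi\in\mathcal Q$. In particular,
\begin{equation}\label{mori}
\phi(D_s)\supset D_{(s/16)^K},\qquad 1-|\phi(z)|\ge\Bigl(\frac{1-|z|}{16}\Bigr)^K .
\end{equation}

\subsection{Harnack's inequality and the three circles theorem}

Call a function on $\D$ \emph{$K$-harmonic} if it is a real harmonic function composed with some $\phi\in\mathcal Q$. An example is $\log|g|$, where $g:\D\to\C^*$ is $K$-quasiregular. Set
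\[
N=7K.
\]

\begin{lemma}\label{harm}
\begin{enumerate}
\item[\rm(a)] A uniformly bounded sequence of $K$-harmonic functions has a subsequence converging locally uniformly to a $K$-harmonic function.
\item[\rm(b)] A $K$-harmonic function that vanishes on a non-empty open set vanishes identically.
\item[\rm(c)] If $h\ge0$ is $K$-harmonic and $h(0)=1$, then $h(w)>2^{-N}$ for $|w|\le2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) follow from the harmonic case and the compactness of $\mathcal Q$. For (c), Harnack's inequality and \eqref{mori} give $h(w)\ge\frac12(1-|\phi(w)|)\ge\frac12\,48^{-K}>2^{-7K}$.
\end{proof}

\begin{lemma}\label{three}
For each open disc $B\subset\D$ there is $\gamma=\gamma(B,K)>0$ with the following property. Let $g:\D\to\C^*$ be $K$-quasiregular. Suppose that $|g|\le e^m$ on $\D$ for an integer $m\ge1$, and that $|g-1|\le\varepsilon\le\frac12$ on $B$. Then
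\[
\log\bigl(1+|g(z)-1|\bigr)\le4m\,\varepsilon^{\gamma(1-|z|)^K}\qquad(z\in\D).
\]
\end{lemma}

\begin{proof}
A fixed automorphism of $\D$ changes $1-|z|$ by a bounded factor, so we may assume that $B=D_s$. Since $g$ has no zeros, we can write
\[
g=(1+4H\circ\phi)^m,
\]
with $\phi\in\mathcal Q$ and $H$ holomorphic on $\D$, choosing the $m$-th root of $g$ that is the principal one on $B$. Then $|H|\le(e+1)/4<1$ on $\D$. By \eqref{mori}, $|H|\le\varepsilon$ on $\overline D_t$, where $t=(s/16)^K$. The three circles theorem gives $|H(w)|\le\varepsilon^{\log|w|/\log t}$ for $t\le|w|<1$. Since $\log(1/|w|)\ge1-|w|$ and $\log(1/t)>1$, we obtain
\[
|H(w)|\le\varepsilon^{(1-|w|)/\log(1/t)}\qquad\text{for all }w\in\D.
\]
Now use $1+|g-1|\le(1+4|H\circ\phi|)^m\le\exp(4m|H\circ\phi|)$ and the second part of \eqref{mori}.
\end{proof}

\section{Construction of the recentred discs}

Theorem \ref{main} will follow from the next statement, whose proof runs from here to Section 5.1.

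\begin{proposition}
Let $0<r<1$, and let $f_n:\overline\D\to\PP^2\setminus C$ be continuous and $J$-holomorphic on $\D$. Suppose that $u(f_n(0))$ is bounded and that $\max_{\overline D_r}u\circ f_n\to\infty$. Then there is a diagonal $\Delta'$ such that, along a subsequence, $d(f_n,\Delta')\to0$ uniformly on $\overline D_r$.
\end{proposition}

Let $z_n$ be a point where $(1-|z|)^N u(f_n(z))$ attains its maximum over $\overline\D$. Put
\[
\delta_n=1-|z_n|,\qquad A_n=u(f_n(z_n)).
\]
The maximum $\delta_n^NA_n$ tends to infinity, and so does $A_n$. From now on $n$ is large. Then $\delta_n^NA_n\ge1$, and since $N\ge2K$,
\begin{equation}\label{gain}
\delta_n^KA_n\ge\sqrt{A_n}.
\end{equation}
By the choice of $z_n$,
\begin{equation}\label{max}
u(f_n(z))\le\Bigl(\frac{\delta_n}{1-|z|}\Bigr)^NA_n\qquad(z\in\D).
\end{equation}
Let $\theta=(1-r)/2$ and $R_n=1-\theta\delta_n$, so that $R_n-|z_n|\ge\delta_n/2$ and $R_n-r\ge\theta$. The map
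\[
\chi_n(z)=\frac{R_n(z-z_n)}{R_n^2-\bar z_nz}
\]
sends $D_{R_n}$ conformally onto $\D$, and $z_n$ to $0$. The recentred discs are $F_n=f_n\circ\chi_n^{-1}$.

\begin{lemma}\label{recentre}
\begin{enumerate}
\item[\rm(a)] $u(F_n(0))=A_n$, and $u\circ F_n\le\theta^{-N}A_n$ on $\D$.
\item[\rm(b)] There is a point $w_n$ with $|w_n|\le2/3$ and $u(F_n(w_n))\le2^{-N}A_n$.
\item[\rm(c)] $1-|\chi_n(z)|\ge\theta\delta_n/16$ for $|z|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is immediate from \eqref{max}.

(b) Let $z_n'$ be the point of the segment $[0,z_n]$ with modulus $\max(0,1-2\delta_n)$. Then $u(f_n(z_n'))\le2^{-N}A_n$: this follows from \eqref{max} if $z_n'\ne0$, and from the boundedness of $u(f_n(0))$ if $z_n'=0$. Put $w_n=\chi_n(z_n')$, $x=|z_n|$ and $y=|z_n'|$. As $0\le x-y\le\delta_n$ and $R_n-x\ge\delta_n/2$,
\[
|w_n|=\frac{R_n(x-y)}{R_n^2-xy}\le\frac{x-y}{(x-y)+(R_n-x)}\le\frac23 .
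\]

(c) For $|z|\le r$,
\[
1-|\chi_n(z)|^2=\frac{(R_n^2-|z_n|^2)(R_n^2-|z|^2)}{|R_n^2-\bar z_nz|^2}\ge\frac{(R_n-|z_n|)(R_n-r)}{4}\ge\frac{\theta\delta_n}{8}.\qedhere
\]
\end{proof}

\section{The recentred discs approach a double point}

For $i\ne j$, the functions $A_n^{-1}\log|\pi_{ij}\circ F_n|$ are $K$-harmonic by Lemma \ref{qr}. They are uniformly bounded by \eqref{g1} and Lemma \ref{recentre}(a). After extraction, they converge locally uniformly to $K$-harmonic functions $h_{ij}$, and $w_n$ converges to a point $w$ with $|w|\le2/3$. Put $h_{ii}=0$. Since $u_i=\max_j(u_i-u_j)+\min_ju_j$, it follows from \eqref{g1} that
\[
A_n^{-1}\,u_i\circ F_n\longrightarrow v_i:=\max_jh_{ij}\qquad\text{locally uniformly on }\D .
\]
The functions $v_i$ are continuous and non-negative. By \eqref{g1} and Lemma \ref{recentre},
\begin{equation}\label{limit}
v_i-v_j=h_{ij},\qquad\max_iv_i(0)=1,\qquad\max_iv_i(w)\le2^{-N}.
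\end{equation}

\begin{lemma}\label{double}
At some point of $\D$, two of the functions $v_i$ are positive.
\end{lemma}

\begin{proof}
Suppose not, and number the lines so that $v_1(0)=1$. Near $0$ we have $v_1>0$, hence $v_2=v_3=0$, hence $h_{23}=0$. By Lemma \ref{harm}(b), $v_2=v_3$ on all of $\D$. These two functions are never both positive, so they vanish identically. Thus $v_1=h_{12}$ is a non-negative $K$-harmonic function, and Lemma \ref{harm}(c) gives $v_1(w)>2^{-N}$. This contradicts \eqref{limit}.
\end{proof}

\section{From the double point to the diagonal}

\subsection{End of the proof of the Proposition}

By Lemma \ref{double}, there are indices $k\ne l$, a number $\eta>0$ and an open disc $B$, with $\overline B\subset\D$, such that $v_k,v_l>2\eta$ on $\overline B$. Let $i,j$ be the other two indices, and put $g_n=\pi_{ij}\circ F_n$. For large $n$ we have $\min(u_k,u_l)\circ F_n\ge2\eta A_n$ on $B$, so \eqref{g2} yields
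\[
|g_n-1|\le e^{-\eta A_n}\le\tfrac12\qquad\text{on }B.
\]
By \eqref{g1} and Lemma \ref{recentre}(a), $|g_n|\le e^{m_n}$ on $\D$, where $m_n=\lceil\theta^{-N}A_n+c\rceil$.

For $|z|\le r$, apply Lemma \ref{three} to $g_n$ at the point $\chi_n(z)$. With Lemma \ref{recentre}(c) and \eqref{gain}, this gives
\[
\log\bigl(1+|\pi_{ij}(f_n(z))-1|\bigr)\le4m_n\exp\bigl(-\gamma'\delta_n^KA_n\bigr)\le4m_n\exp\bigl(-\gamma'\sqrt{A_n}\bigr),
\]
where $\gamma'=\gamma\eta(\theta/16)^K$ does not depend on $n$. The right-hand side tends to $0$ because $m_n=O(A_n)$. By \eqref{g3}, $d(f_n,\Delta_{ij})\to0$ uniformly on $\overline D_r$. \qed

\subsection{Proof of Theorem \ref{main}}

It suffices to prove the second assertion, which implies the first. Any subsequence of $(f_n)$ is again non-normal. After a further extraction, Theorem \ref{brody} provides maps $\rho_n(\zeta)=b_n+t_n\zeta$, with $b_n\to b\in\D$, and an entire curve $f=\lim f_n\circ\rho_n$.

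\emph{The curve $f$ omits $C$.} By positivity of intersections, $f$ omits each $L_i$ that does not contain it. If $f$ lay in one of the four lines, it would omit the three double points on that line, contrary to Picard's theorem.

\emph{The function $u\circ f$ is unbounded.} Otherwise $\pi_{12}\circ f$ and $\pi_{13}\circ f$ would be bounded by \eqref{g1}, hence constant by Liouville's theorem. Then $f$ would lie in a $J$-line through $S_{12}$ and in a $J$-line through $S_{13}$. Neither of these is $L_1$, so they are distinct, and $f$ would be constant.

Fix $r_0$ with $|b|<r_0<1$. For each $\zeta\in\C$, the point $\rho_n(\zeta)$ lies in $D_{r_0}$ for large $n$. The two facts above therefore show that $u(f_n(b_n))$ is bounded and that $\max_{\overline D_{r_0}}u\circ f_n\to\infty$. Put
\[
\tau_n(z)=\frac{(1-1/n)z+b_n}{1+\bar b_n(1-1/n)z}.
\]
Then $\tau_n(\overline\D)\subset\D$ and $\tau_n(0)=b_n$. Since $b_n\to b\in\D$, there is $r<1$ such that $\overline D_{r_0}\subset\tau_n(\overline D_r)$ for large $n$. So the Proposition applies to every subsequence of $(f_n\circ\tau_n)$. It gives a further subsequence and a diagonal $\Delta'$ such that $d(f_n,\Delta')\to0$ uniformly on $\overline D_{r_0}$.

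This diagonal contains $f(\C)$. As $f$ is not constant, $\Delta'$ depends neither on the last extractions nor on $r_0$. Hence $d(f_n,\Delta')\to0$ uniformly on $\overline D_{r_0}$ along the whole sequence that defines $f$. Conversely, $f(\C)$ is dense in the sphere $\Delta'$, and each of its points is a limit of points of $f_n(\overline D_{r_0})$. Thus $f_n(\overline D_{r_0})\to\Delta'$ in the Hausdorff distance, for every $r_0\in(|b|,1)$. \qed

\end{document}
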